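\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\MoM}{{\rm MoM}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Exact Asymptotics for Real Moments of Moments of\\ Random Orthogonal and Symplectic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the leading term, including its coefficient, of the $m$-th moment of $\int|p(\theta)|^{2\alpha}\dd\theta$ for every real $m\ge1$ and every $\alpha>0$, where $p$ is the characteristic polynomial of a large Haar distributed orthogonal or symplectic matrix. Claeys, Forkel and Keating found the order of magnitude for integer $m$, and the coefficient in the subcritical phase. In the orthogonal case we find a triple point, at $m=(3+\sqrt5)/2$, where a squared logarithm appears. The formulae also hold for $0<m<1$, except in a frozen phase, where we determine only the exponent.
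\end{abstract}

\section{Introduction}

Moments of moments measure how the large values of a characteristic polynomial are spread over the unit circle. For orthogonal and symplectic matrices three mechanisms compete. The main contribution can come from the whole circle, where it is described by Gaussian multiplicative chaos, from one microscopic peak in the bulk, or from a peak at one of the symmetry points $\pm1$. We evaluate all three contributions for real exponents, together with the transitions between them.

\subsection{Context}

Let $H(N)$ be one of $O(N)$, $SO(N)$, $SO^-(N)=O(N)\setminus SO(N)$ and $Sp(N)$. Here $N$ is always the size of the matrices, so it is even in the last case. For Haar distributed $U\in H(N)$ put $p(\theta)=\det(I-e^{-i\theta}U)$ and
\[
\MoM_{H(N)}(m,\alpha):=\E\Big(\frac1{2\pi}\int_0^{2\pi}|p(\theta)|^{2\alpha}\dd\theta\Big)^m=\E\Big(\frac1{\pi}\int_0^{\pi}|p(\theta)|^{2\alpha}\dd\theta\Big)^m .
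\]
We set $\sigma=1$ in the orthogonal cases and $\sigma=-1$ in the symplectic case. With $G$ the Barnes function, we write
\[
x:=m\alpha,\qquad \varphi:=\frac{1+\sqrt5}2,\qquad g(s):=\frac{G(1+s)^2}{G(1+2s)},\qquad c_s:=\frac{\Gamma(1+2s)}{\Gamma(1+s)^2}.
\]

For the unitary group, the asymptotics were predicted by Fyodorov and Keating \cite{FyK}. For $m\in\mathbb N$, Fahs \cite{Fahs} found the order of magnitude, and Keating and Wong \cite{KW} the critical coefficient. Two recent papers treat all circular $\beta$-ensembles. Assiotis and Najnudel \cite{AN} obtained the supercritical coefficient for integer $m$ and for part of the range of real $m\ge1$. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} obtained the critical coefficient for all real $m>1$. Neither paper covers the orthogonal and symplectic groups, and \cite{AN} raises these as a further problem.

For these groups, the case $m,\alpha\in\mathbb N$ was treated for $SO(2n)$ and $Sp(2n)$ by Assiotis, Bailey and Keating \cite{ABK}. The closest earlier result is the following, which rests on the Toeplitz+Hankel estimates of \cite{CGMY}.

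\begin{theorem}[Claeys, Forkel and Keating \cite{CFK}]\label{thm:CFK}
Let $m\in\mathbb N$, $(m,\sigma)\ne(2,1)$ and $\alpha_c=\frac{\sqrt{8m-3}+\sigma}{4m-2}$. With an explicit constant $C^\sigma$,
\[
\MoM_{H(N)}(m,\alpha)=\begin{cases}(1+o(1))\,C^\sigma N^{m\alpha^2},&0<\alpha<\alpha_c,\\ e^{O(1)}N^{m\alpha^2}\log N,&\alpha=\alpha_c,\\ e^{O(1)}N^{2x^2-\sigma x-m},&\alpha>\alpha_c.\end{cases}
\]
\end{theorem}
For $(m,\sigma)=(2,1)$ they found five phases, again with an undetermined factor $e^{O(1)}$ in all but the first. We determine all these factors and remove the assumption that $m$ is an integer.

\subsection{Statement of Results}

We first define the constants. Let $\Gamma_\alpha$ be the double Gamma function with periods $\alpha$ and $1/\alpha$. It satisfies
\begin{equation}\label{shift}
\Gamma_\alpha(z)=(2\pi)^{-1/2}\,b^{1/2-bz}\,\Gamma(bz)\,\Gamma_\alpha(z+b),\qquad b=\alpha^{\pm1}.
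\end{equation}
For $0<\alpha<1$ put
\begin{multline*}
\mathcal S(p;a,a'):=\frac{(2\pi)^p\alpha^{-p\alpha^2}}{\Gamma(1-\alpha^2)^p}\,
\frac{\Gamma_\alpha(\frac1\alpha-p\alpha)}{\Gamma_\alpha(\frac1\alpha)}\,
\frac{\Gamma_\alpha(\frac{a+a'+2}\alpha-(p-2)\alpha)}{\Gamma_\alpha(\frac{a+a'+2}\alpha-(2p-2)\alpha)}\\
\times\frac{\Gamma_\alpha(\frac{a+1}\alpha-(p-1)\alpha)\,\Gamma_\alpha(\frac{a'+1}\alpha-(p-1)\alpha)}{\Gamma_\alpha(\frac{a+1}\alpha+\alpha)\,\Gamma_\alpha(\frac{a'+1}\alpha+\alpha)} .
\end{multline*}
With $a:=(\sigma\alpha-\alpha^2-1)/2$ and $A:=(g(\alpha)/\pi)^m4^{\sigma x-x^2}$, define
\begin{gather*}
C^\sigma:=A\,\mathcal S(m;a,a),\qquad
D^\sigma:=4A\,\frac{m(2\pi)^{m-1/2}\alpha^{3/2-m\alpha^2}}{\Gamma(1-\alpha^2)^m}\,\frac{\Gamma_\alpha(\frac1\alpha-x)}{\Gamma_\alpha(x)},\\
K_0:=\frac{(m-1)g(\alpha)^m}{\Gamma(1-\alpha^2)^m},\qquad J:=\frac1\pi\int_0^\pi(2\sin\theta)^{x-x^2}\dd\theta\quad(x<\varphi).
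\end{gather*}

The other two constants describe microscopic peaks, and are defined for all $\alpha>0$. Let $W$ be a complex Brownian motion with $\E|W_u|^2=u$, and let $\omega$ be independent and uniform on the unit circle. For $t\in\mathbb R$ and $u\in[\varepsilon,1]$, let $\Psi_u(t)$ solve
\[
{\rm d}\Psi_u(t)=e^{iut}\,\overline{\Psi_u(t)}\,u^{-1/2}\dd W_u,\qquad \Psi_\varepsilon(t)=1.
\]
Put
\[
\mathcal H(L):=\lim_{\varepsilon\to0}\varepsilon^{x^2}\E\Big(\int_0^L\big|\Psi_1(t)-\omega e^{it}\overline{\Psi_1(t)}\big|^{2\alpha}\dd t\Big)^m,\qquad
K:=(2\pi)^{1-m}\frac{g(x)}{c_x}\lim_{L\to\infty}\frac{\mathcal H(L)}L .
\]
Next, let $(\lambda_i)$ be the Bessel point process, which is determinantal on $(0,\infty)$ with kernel $\frac14\int_0^1J_\nu(\sqrt{\lambda u})J_\nu(\sqrt{\lambda'u})\dd u$. Let $\zeta_\nu(t)=\prod_i(1-t^2/\lambda_i)$ be its stochastic zeta function (compare \cite{LV}). For $\nu=\pm\frac12$ put
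\[
\mathcal E^\sigma_\nu:=\Big(\frac2\pi\Big)^m(2\pi)^x\,4^{x(\sigma-\nu-2x)}\frac{G(1+\nu)}{G(1+\nu+2x)}\,\E\Big(\int_0^\infty\big|t^{\nu+\sigma/2}\zeta_{\nu+2x}(t)\big|^{2\alpha}\dd t\Big)^m .
\]
It is part of the following theorems that each constant exists, and is positive and finite, in the range where it is used.

\begin{theorem}\label{thm:Sp}
Let $m,\alpha>0$ be real. Put $x_-=(\alpha+\alpha^{-1}-1)/2$ if $\alpha<1$, and $x_-=1/2$ otherwise. As $N\to\infty$,
\[
\MoM_{Sp(N)}(m,\alpha)\sim\begin{cases}
C^-N^{m\alpha^2},&\alpha<1,\ x<x_-,\\
D^-N^{m\alpha^2}\log N,&\alpha<1,\ x=x_-,\\
2\mathcal E^-_{1/2}\,N^{2x^2+x-m},&x>x_-.\end{cases}
\]
In the remaining region, $\alpha\ge1$ and $x\le1/2$, we have $\MoM_{Sp(N)}(m,\alpha)=N^{2x-m+o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:O}
Let $m,\alpha>0$ be real and $H(N)\in\{O(N),SO(N),SO^-(N)\}$. Put $x_+=(\alpha+\alpha^{-1}+1)/2$ if $\alpha<1/\varphi$, and $x_+=\varphi$ otherwise. As $N\to\infty$,
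\[
\MoM_{H(N)}(m,\alpha)\sim\begin{cases}
C^+N^{m\alpha^2},&\alpha<1,\ x<\min(1/\alpha,x_+),\\
D^+N^{m\alpha^2}\log N,&\alpha<1/\varphi,\ x=x_+,\\
2^{m-1}K_0J\,N\log N,&1<x=1/\alpha<\varphi,\\
2^{m-2}\pi^{-1}K_0\,N(\log N)^2,&x=1/\alpha=\varphi,\\
2^{m-1}KJ\,N^{x^2+1-m},&\max(1,1/\alpha)<x<\varphi,\\
2^{m-1}\pi^{-1}K\,N^{x^2+1-m}\log N,&1/\alpha<x=\varphi,\\
\mathcal E\,N^{2x^2-x-m},&x>x_+.\end{cases}
\]
Here $\mathcal E=2\mathcal E^+_{-1/2}$ for $SO(2n)$, $\mathcal E=2\mathcal E^+_{1/2}$ for $SO^-(2n)$, and $\mathcal E=\mathcal E^+_{-1/2}+\mathcal E^+_{1/2}$ in all other cases. In the remaining region, $\alpha\ge1$ and $x\le1$, we have $\MoM_{H(N)}(m,\alpha)=N^{2x-m+o(1)}$. Moreover $\MoM_{H(N)}(1,1)\sim N$.
\end{theorem}

\begin{remark}
We call the phases involving $C^\sigma$ subcritical, those involving $D^\sigma$ or $K_0$ critical, those involving $K$ intermediate, and those involving $\mathcal E^\sigma_\nu$ supercritical. The remaining regions are called frozen. The five phases found in \cite{CFK} for $m=2$ occur for all $1<m<\varphi^2$, and the two transitions merge at $m=\varphi^2$.
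\end{remark}

\begin{remark}
The only frozen point with $m\ge1$ is the orthogonal point $m=\alpha=1$. The leading term is therefore determined for \emph{all} real $m\ge1$ and $\alpha>0$. In the frozen phase with $m<1$ we expect logarithmic corrections governed by the maximum of $|p|$. We do not determine these.
\end{remark}

\subsection{Proof Strategy and Outline}

Implied constants may depend on fixed parameters such as $m$ and $\alpha$. They never depend on $N$, on angles or intervals, or on the variables on which we condition.

We use a model with independent steps. Let $\gamma_0,\gamma_1,\ldots$ be independent variables in $(-1,1)$. If $\sigma=1$, the density of $\gamma_k$ is proportional to $(1-\gamma^2)^{(k-1)/2}$. If $\sigma=-1$, this expression is multiplied by $1-\gamma^2$ for even $k$ and by $(1-\gamma)^2$ for odd $k$. With $\kappa=(1-\sigma)/2$,
\begin{equation}\label{gam}
\E\gamma_k=-\kappa\frac{1-(-1)^k}k+O(k^{-2}),\qquad \E\gamma_k^2=\frac1k+O(k^{-2}),\qquad \E|\gamma_k|^3=O(k^{-3/2}).
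\end{equation}
For $z=e^{i\theta}$ and $\eta=\pm1$ define $\Phi_0=Q_0=1$ and
\[
\binom{\Phi_{k+1}}{Q_{k+1}}=\mathbf A_k\binom{\Phi_k}{Q_k},\qquad \mathbf A_k=\begin{pmatrix}1&-\gamma_k\\-\gamma_k&1\end{pmatrix}\begin{pmatrix}z&0\\0&1\end{pmatrix},\qquad P_N=Q_{N-1}-\eta z\Phi_{N-1}.
\]
Then $P_N$ has the law of $\det(I-zU)$, with $\eta=-\det(-U)$. Indeed, with $\gamma_0,\ldots,\gamma_{N-2}$ in the opposite order this is \cite[Theorem 2]{KN} and \cite[Proposition 4.4]{KK}. Transposing the matrix product reverses the order. When $\eta=1$ one also conjugates by ${\rm diag}(-1,1)$, which changes the signs of the $\gamma_k$; in that case they are symmetric. Since $O(N)$ is a mixture of its two components, we may take $\eta$ deterministic.

We regard all these polynomials as functions of $\theta$. We have $\Phi_k=z^k\overline{Q_k}$, and the unimodular numbers $b_k=z\Phi_k/Q_k$ satisfy
\begin{equation}\label{rec}
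Q_{k+1}=Q_k(1-\gamma_kb_k),\qquad b_{k+1}=zb_k\frac{1-\gamma_k\bar b_k}{1-\gamma_kb_k},\qquad P_N=Q_{N-1}(1-\eta b_{N-1}).
\end{equation}
Write $\E_j$ for expectation given $\mathcal F_j=\sigma(\gamma_0,\ldots,\gamma_{j-1})$.

\begin{lemma}\label{lem:av}
Fix $s>0$ and $r\in\mathbb N$. For $\theta_1,\ldots,\theta_r\in(0,\pi)$, let $d$ be the least of the numbers $\sin\theta_i$ and $|\theta_i-\theta_l|$, $i\ne l$. Let $k\ge j\gtrsim1/d$ and $Y_k=\prod_i|Q_k(\theta_i)/Q_j(\theta_i)|^{2s}$. Then
\[
\E_jY_k=(k/j)^{rs^2}\big(1+O((jd)^{-1/2})\big).
\]
If $f$ is continuous on the $r$-torus, with mean $\int f$, then as $\min(jd,k/j)\to\infty$,
\[
\E_j\big[Y_k\,f(b_k(\theta_1),\ldots,b_k(\theta_r))\big]=(k/j)^{rs^2}\Big(\int f+o(1)\Big).
\]
\end{lemma}

We need Fisher--Hartwig asymptotics only at fixed points. Put $X_k^N=k^{-1/2}({\rm Tr}\,U^k-\sigma1_{2\mid k})$. For fixed distinct $\theta_1,\ldots,\theta_r\in(0,\pi)$, $r\ge0$, and fixed real $t_1,\ldots,t_L$, \cite[Theorem 1.25]{DIK} gives (see also \cite{FK,CFK})
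\begin{equation}\label{DIK}
\E\Big[e^{\sum_kt_kX_k^N}\prod_i|p(\theta_i)|^{2s}\Big]\sim \Pi_N\exp\sum_k\Big(\frac{t_k^2}2-\frac{2st_k}{\sqrt k}\sum_i\cos k\theta_i\Big),
\end{equation}
where
\[
\Pi_N:=g(s)^rN^{rs^2}\prod_i(2\sin\theta_i)^{\sigma s-s^2}\prod_{i<l}|2\cos\theta_i-2\cos\theta_l|^{-2s^2}.
\]
By Lemma \ref{lem:av}, $k^{-rs^2}\E\prod_i|Q_k(\theta_i)|^{2s}$ converges, with relative error $O((kd)^{-1/2})$. The mean of $|1-b|^{2s}$ over the circle is $c_s$, so the second part of the lemma and \eqref{DIK} identify the limit. Hence, uniformly as $Nd\to\infty$,
\begin{equation}\label{FH}
\E\prod_i|P_N(\theta_i)|^{2s}\sim c_s^r\,\E\prod_i|Q_N(\theta_i)|^{2s}\sim\Pi_N .
\end{equation}

For upper bounds we use the transfer matrices $T_{j,k}=\mathbf A_{k-1}\cdots\mathbf A_j$, $1\le j\le k$, which are independent of $\mathcal F_j$. For an arbitrary fixed $C$, put
\[
T^*_{j,k}(\theta):=\sup_{|\theta'-\theta|\le C/k}\|T_{j,k}(\theta')\|,\qquad \langle u\rangle:=1+\frac1{j(u+1/k)} .
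\]

\begin{lemma}\label{lem:T}
Let $s>0$ and $\theta,\theta_1,\ldots,\theta_r\in[0,\pi]$.
\begin{enumerate}
\item[(a)] We have
\[
\E\prod_iT^*_{j,k}(\theta_i)^{2s}\lesssim(k/j)^{rs^2}\prod_i\langle\sin\theta_i\rangle^{|s^2-s|+4\kappa s}\prod_{i<l}\langle|\theta_i-\theta_l|\rangle^{2s^2}\big\langle\sin\tfrac{\theta_i+\theta_l}2\big\rangle^{2s^2}.
\]
If $\sigma=1$, $r\ge2$ and $\frac12\le s\le1$, the right side may be multiplied by $\langle\sin\frac{\theta_1+\theta_2}2\rangle^{-4(s-s^2)}$.
\item[(b)] If $s\ge\frac12$, then $\E\,T^*_{j,k}(\theta)^{2s}\lesssim(k/j)^{s^2}\langle\sin\theta\rangle^{s^2-\sigma s}$.
\item[(c)] If $s>\frac12$, then $\E\big(T^*_{1,k}(0)T^*_{1,k}(\pi)\big)^s=o(k^{2s^2-\sigma s})$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

Divide $[0,\pi]$ into $N$ equal \emph{cells}. For an interval $I\subset[0,\pi]$ with $|I|\ge\pi/N$, put $j_I=\lceil1/|I|\rceil$ and $d_I=|I|+{\rm dist}(I,\{0,\pi\})$. Call $I$ \emph{regular} if ${\rm dist}(I,\{0,\pi\})\ge c|I|$, where $c>0$ is fixed but arbitrary. Let
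\[
Z(I):=\int_I|P_N(\theta)|^{2\alpha}\dd\theta,\qquad Z_j(I):=\int_I\ \max_{\text{cell of }\theta}\|T_{j,N-1}\|^{2\alpha}\dd\theta .
\]
For $j\le j_I$, let $S_j(I)$ be the supremum of $\|T_{j,j_I}\|^{2\alpha}$ over the $|I|$-neighbourhood of $I$. For $I'\subset I$,
\begin{equation}\label{fac}
\begin{gathered}
Z(I')\lesssim Z_1(I'),\qquad Z_j(I')\le S_j(I)Z_{j_I}(I'),\\
\E S_j(I)^m\lesssim(j|I|)^{-x^2}\min(1,jd_I)^{\sigma x-x^2}.
\end{gathered}
\end{equation}
The factors $S_j(I)$ and $Z_{j_I}(I')$ are independent. The last bound follows from Lemma \ref{lem:T}, provided $x\ge\frac12$ or $jd_I\gtrsim1$.

For non-integer $m$ the $m$-th power cannot be expanded. We use instead the defect
\[
\Delta_m(u_1,\ldots,u_n):=\Big(\sum_iu_i\Big)^m-\sum_iu_i^m ,
\]
which telescopes along a binary tree of intervals. For $m>1$ it increases in each variable, and $\Delta_m(u,v)\asymp\max(u,v)^{m-1}\min(u,v)$.

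\begin{lemma}\label{lem:cross}
Let $m>1$, $q=\lceil m\rceil$ and $(q-1)\alpha^2<1$. Cut $I$ into two intervals $I',I''$ whose lengths differ by a factor of at most $3$. Suppose that $I$ is regular. Alternatively, suppose that $\sigma=1$, $q\le3$, $\alpha\ge\frac12$, and that each of $0,\pi$ is an endpoint of $I$ or lies at distance at least $c|I|$ from $I$. Then
\[
\big\|\Delta_m\big(Z_{j_I}(I'),Z_{j_I}(I'')\big)\big\|_{L^{q/m}}\lesssim|I|^m(N|I|)^{m\alpha^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:B}
For $m,\alpha>0$ and regular $I$ we have $\E Z_{j_I}(I)^m\lesssim|I|^mB(N|I|)$, where
\[
B(n):=\begin{cases}n^{m\alpha^2},&\alpha<1,\ m\alpha^2<1,\\ n\log n,&\alpha<1,\ m\alpha^2=1,\\ n^{x^2+1-m},&x>\max(1,1/\alpha),\\ n^{2x-m},&\alpha\ge1,\ x\le1.\end{cases}
\]
\end{lemma}

Put $\tau:=2x^2-\sigma x-m$. Suppose that $x\ge\frac12$, that $|I|\asymp d_I\asymp\ell$, and that $I$ is regular or $\ell\asymp1/N$. Then \eqref{fac} and Lemmas \ref{lem:T} and \ref{lem:B} give
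\begin{equation}\label{edge}
\E Z_j(I)^m\lesssim j^{-m}(j\ell)^{-\tau}B(N\ell),\qquad j\le j_I.
\end{equation}
We sum such bounds over dyadic $\ell$ by Minkowski's inequality if $m\ge1$, and by subadditivity if $m<1$. Comparing exponents shows the following.
\begin{itemize}
\item The subcritical phase is the set where $\alpha<1$, $m\alpha^2<1$ and $\tau<m\alpha^2$.
\item In the phase involving $D^\sigma$ we have $\alpha<1$, $\tau=m\alpha^2<1$ and $x>\frac12$.
\item In the supercritical phase $x>\frac12$, and $B(n)\lesssim n^{\tau-\delta}$ for some $\delta>0$.
\end{itemize}
In particular, for subcritical parameters with $x\ge\frac12$, and for $j\le\lceil1/\ell\rceil$ and $\ell\ge\pi/N$,
\begin{equation}\label{ends}
\E Z_j([0,\ell])^m+\E Z_j([\pi-\ell,\pi])^m\lesssim j^{-m}(N/j)^{m\alpha^2}(j\ell)^{m\alpha^2-\tau}.
\end{equation}

Sections \ref{sec:sub}--\ref{sec:super} deduce the theorems from these four lemmas, which are proved in Sections \ref{sec:av} and \ref{sec:mom}.

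Several ideas come from earlier work. For circular ensembles, a bound like Lemma \ref{lem:T}(a) and the change of measure by $|p|^{2x}$ are used in \cite{AN}, and oscillatory correctors like those in our proof of Lemma \ref{lem:av} are used in \cite{CMNN}. The diffusion limit is modelled on \cite{KS}. The comparison with the next integer moment goes back to Kahane and Peyri\`ere \cite{KP}, and the use of an integrable difference of $m$-th powers to Goldie \cite{Goldie}. Critical constants are related to limits of subcritical moments in \cite{KW}.

\section{Proof of the subcritical and frozen phases}\label{sec:sub}

For $\alpha<1$ put
\[
\mu_N({\rm d}\theta):=\pi^{-1}N^{-\alpha^2}|P_N(\theta)|^{2\alpha}\dd\theta,\qquad \Lambda(I):=|I|^{1+\alpha^2}S_1(I).
\]
We show that $\mu_N$ converges, with an estimate that remains useful on short intervals.

\begin{lemma}\label{lem:conv}
Let $\alpha<1$. There is a random measure $\mu$ on $(0,\pi)$, without atoms, such that for regular $I$ and intervals $I'\subset I$,
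\[
\E_{j_I}|\mu_N(I')-\mu(I')|\le\varepsilon(N|I|)\,\Lambda(I).
\]
Here $\varepsilon$ is a deterministic function with $\varepsilon(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the measure with density $V_k=\pi^{-1}c_\alpha k^{-\alpha^2}|Q_k|^{2\alpha}$. Let $j=j_I\le k\le k'\le2k$, $n=k/j$ and $0<\delta<1$. By Lemma \ref{lem:av},
\[
\E_k\big[(V_{k'}-V_k)(\theta)\,(V_{k'}-V_k)(\theta')\big]=V_k(\theta)V_k(\theta')\,O(n^{-\delta/2})
\]
for $\theta,\theta'\in I$ with $k|\theta-\theta'|\ge n^\delta$. For the other pairs the same holds with $O(1)$, by Cauchy--Schwarz. Integrating and taking square roots gives
\begin{equation}\label{incr}
\E_k|\nu_{k'}(I')-\nu_k(I')|\lesssim n^{-\delta/4}\nu_k(I)+n^{\delta/2}\Big(\frac1k\int_IV_k^2\Big)^{1/2}.
\end{equation}
We have $\E_j\nu_k(I)\lesssim\Lambda(I)$. For the last term, choose $p\in(1,2]$ with $p\alpha^2<1$, and cut $I$ into $O(n)$ pieces $I_i$ of length at most $1/k$. Then
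\[
\Big(\frac1k\int_IV_k^2\Big)^{1/2}\le\Big(\sum_i\big(k^{-1}\sup_{I_i}V_k\big)^p\Big)^{1/p}.
\]
By Jensen's inequality and Lemma \ref{lem:T}(a), the $\E_j$-expectation of the right side is
\[
\lesssim S_1(I)k^{-1-\alpha^2}n^{(1+p^2\alpha^2)/p}\asymp\Lambda(I)\,n^{-(p-1)(1-p\alpha^2)/p}.
\]
For small $\delta$, the $\E_j$-expectation of \eqref{incr} is therefore $O(n^{-\delta'}\Lambda(I))$ with $\delta'>0$. Summing dyadically, we see that $\nu_k(I')$ converges in $L^1$. The measures $\E\nu_k$ have locally bounded densities, uniformly in $k$. So the limits define a random measure $\mu$, and
\[
\E_j|\nu_k(I')-\mu(I')|\lesssim n^{-\delta'}\Lambda(I).
\]

Now take $k=\lfloor N/R\rfloor$ and replace $\nu_{k'}$ by $\mu_N$. By \eqref{rec} and the second part of Lemma \ref{lem:av}, the estimate \eqref{incr} still holds with two changes. The factor $n^{-\delta/4}$ becomes a quantity tending to zero as $R,n\to\infty$, and the last term is multiplied by $O_R(1)$. Letting $N|I|\to\infty$ and then $R\to\infty$ proves the stated bound.

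Finally, \eqref{fac}, Lemma \ref{lem:B} and Fatou's lemma give $\E\mu(I)^p\lesssim|I|^{1+(p-1)(1-p\alpha^2)}$ for $I$ in a compact subset of $(0,\pi)$. Summing over a fine partition excludes atoms.
\end{proof}

Let $M$ be the Gaussian multiplicative chaos $e^{\alpha X-\frac12\alpha^2\E X^2}\dd y$ on $[0,1]$, where $X$ has covariance $-2\log|y-y'|$. We use two known facts about it. The first is exact scale invariance \cite{RV}. For $[y_0,y_0+h]\subset[0,1]$,
\begin{equation}\label{scale}
M(y_0+h\,\cdot)\overset{\rm law}=\Omega_hM,\qquad \E\Omega_h^p=h^{p-\alpha^2p(p-1)},
\end{equation}
with $\Omega_h$ lognormal and independent of $M$. The second is the theorem of Remy and Zhu \cite{RZ}. For any $a,a'>-1-\alpha^2$ and $p<\min\big(\alpha^{-2},\,1+(1+\min(a,a'))\alpha^{-2}\big)$,
\begin{equation}\label{RZ}
\E\Big(\int_0^1y^a(1-y)^{a'}M({\rm d}y)\Big)^p=\mathcal S(p;a,a').
\end{equation}

\begin{lemma}\label{lem:id}
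Regard $\mu$ as a measure in the variable $y=\sin^2(\theta/2)$. For every measurable functional $F\ge0$ that is homogeneous of degree $m$,
\[
\E F(\mu)=A\,\E F\big(y^a(1-y)^aM({\rm d}y)\big).
\]
\end{lemma}

\begin{proof}
The variables $X^N_k$ are functions of $P_N$. Along a subsequence, $(\mu,(X_k^N)_k)$ converges in law to a pair $(\mu,(X_k)_k)$, where the $X_k$ are independent standard Gaussians by \eqref{DIK}. Let $\mathcal G_L=\sigma(X_1,\ldots,X_L)$. The field $\Xi_L(\theta)=-2\sum_{k\le L}X_kk^{-1/2}\cos k\theta$ has a covariance $C_L$ that converges to
\[
C_\infty(\theta,\theta')=-2\log|2\cos\theta-2\cos\theta'|,
\]
locally uniformly off the diagonal of $(0,\pi)^2$. Put
\[
M_L({\rm d}\theta)=\pi^{-1}g(\alpha)(2\sin\theta)^{\sigma\alpha-\alpha^2}e^{\alpha\Xi_L(\theta)-\frac12\alpha^2C_L(\theta,\theta)}\dd\theta ,
\]
and let $M_\infty$ be the limit of this martingale.

Let $f\ge0$ and $h\ge0$ be continuous, with compact support in $(0,\pi)$ and in the off-diagonal part of $(0,\pi)^2$ respectively. By \eqref{DIK}, weighting by $\prod_i|p(\theta_i)|^{2\alpha}$ asymptotically shifts the $X_k$ in the same way as weighting by $\prod_ie^{\alpha\Xi_L(\theta_i)}$. Test against bounded continuous functions of $X_1^N,\ldots,X_L^N$, and use Lemma \ref{lem:T}(a) for dominated convergence in the angles. The $L^1$ convergence of $\mu_N(f)$, and Fatou's lemma, then give
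\[
\E[\mu(f)\mid\mathcal G_L]=M_L(f),\qquad \E[\mu^{\otimes2}(h)\mid\mathcal G_L]\le M_L^{\otimes2}\big(he^{\alpha^2(C_\infty-C_L)}\big).
\]
Let $L\to\infty$, and then let $h$ increase to $f\otimes f$ off the diagonal. Since $\mu$ has no atoms,
\[
\E[\mu(f)\mid\mathcal G_\infty]=M_\infty(f),\qquad \E[\mu(f)^2\mid\mathcal G_\infty]\le M_\infty(f)^2<\infty .
\]
The conditional variance vanishes, so $\mu=M_\infty$.

To finish, note that $(2\sin\theta)^{\sigma\alpha-\alpha^2}\dd\theta=4^{\sigma\alpha-\alpha^2}(y(1-y))^a\dd y$ and $C_\infty=-2\log|y-y'|-2\log4$. Adding an independent Gaussian of variance $2\log4$ to the field produces $X$. This multiplies $\E F$ by $4^{\alpha^2m(m-1)}$, which gives the constant $A$.
\end{proof}

\paragraph{The subcritical phase.} Choose $p>m$ such that $(p,\alpha)$ is subcritical and $p\alpha\ge\frac12$. This is possible because $\min(1/\alpha,x_\pm)>\frac12$. By \eqref{ends} with $j=1$, the mass $\mu_N([0,\pi])$ is bounded in $L^p$. By the same bound, the mass within distance $\ell$ of the endpoints is uniformly small in $L^p$ as $\ell\to0$. So $\mu_N([0,\pi])\to\mu((0,\pi))$ in probability, and the $m$-th moments converge. By Lemma \ref{lem:id} and \eqref{RZ}, their limit is $C^\sigma$.

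\paragraph{The frozen phase.} If $x\ge\frac12$, then $\tau\le2x-m$ in this phase, and \eqref{edge} gives $\MoM\lesssim N^{2x-m}\log N$. The upper bound for $x<\frac12$ follows from the case $x=\frac12$ by Jensen's inequality.

For the lower bound fix a compact interval $I\subset(0,\pi)$. The convex function $s\mapsto(\log N)^{-1}\log\int_I|P_N|^{2s}$ tends in probability to $s^2$ for each $s\in(0,1)$, because the chaos gives positive mass to $I$ almost surely. By convexity, its value at $\alpha\ge1$ is at least $2\alpha-1-o(1)$ in probability. Thus $\MoM\ge N^{2x-m-o(1)}$.

The orthogonal case $m=\alpha=1$ follows from \eqref{FH}, with Lemma \ref{lem:T}(b) providing dominated convergence.

\section{Proof of the critical phases}\label{sec:crit}

\subsection{Criticality at the symmetry points}

Assume $\alpha<1$ and $\tau=m\alpha^2<1$. For $k\ge1$ let $I_k=\{\theta:\sin^2(\theta/2)\le2^{-k}\}$, and let a tilde denote reflection in $\pi/2$. Put
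\[
u=\mu_N(I_{k+1}),\qquad v=\mu_N(I_k\setminus I_{k+1}),\qquad \Lambda=\Lambda(I_k),\qquad j=j_{I_k},
\]
and define $\tilde u,\tilde v,\tilde\Lambda$ from the reflected intervals. Let $F(u,v)=(u+v)^m-u^m$. The last $k$ with $|I_k\setminus I_{k+1}|\ge\pi/N$ is $k_N=2\log_2N+O(1)$. Telescoping, and bounding the innermost intervals by \eqref{edge}, we get
\begin{equation}\label{tel}
N^{-m\alpha^2}\MoM=\sum_{k=1}^{k_N}\E F(u+\tilde u,v+\tilde v)+O(1).
\end{equation}
Since $\tau=m\alpha^2$, \eqref{fac} and Lemma \ref{lem:T}(c) give
\[
\E\Lambda^m+\E\tilde\Lambda^m\lesssim1,\qquad \E(\Lambda\tilde\Lambda)^{m/2}\to0\quad(k\to\infty).
\]

Condition on $\mathcal F_j$. By \eqref{fac} and \eqref{ends}, $u/\Lambda$ is bounded in $L^p$ for every $p<m$. By Lemma \ref{lem:B}, $v/\Lambda$ is bounded in $L^{p'}$ for some $p'>m$. These bounds are deterministic and uniform. They also hold after reflection and, by Fatou's lemma, with $\mu$ in place of $\mu_N$. With $t=\min(1,m)/2$ we have
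\begin{equation}\label{Fb}
0\le F(u,v)\lesssim v^m+u^{m-t}v^t .
\end{equation}
By H\"older's inequality, $F(u,v)/\Lambda^m$ and $F(u+\tilde u,v+\tilde v)/(\Lambda+\tilde\Lambda)^m$ are conditionally bounded in $L^r$ for some $r>1$. In particular the terms in \eqref{tel} are bounded. As $F$ is continuous and homogeneous, this uniform integrability has two further consequences.

First, the two ends decouple. Consider
\[
\E_j|F(u+\tilde u,v+\tilde v)-F(u,v)-F(\tilde u,\tilde v)|.
\]
If one of $\Lambda,\tilde\Lambda$ is less than $\delta$ times the other, this is $o(1)(\Lambda^m+\tilde\Lambda^m)$ as $\delta\to0$. Otherwise it is $O_\delta((\Lambda\tilde\Lambda)^{m/2})$. So its expectation tends to zero as $k\to\infty$, uniformly in $N$.

Second, we may replace $\mu_N$ by $\mu$. By \eqref{ends}, the mass of $[0,\delta/j]$ divided by $\Lambda$ is small in conditional probability when $\delta$ is small. The rest of $I_k$ is covered by $O_\delta(1)$ regular intervals $I\subset I_k$ with $|I|\asymp_\delta|I_k|$, and these satisfy $\E_j\Lambda(I)\lesssim_\delta\Lambda$. By Lemma \ref{lem:conv}, the replacement changes $u/\Lambda$ and $v/\Lambda$ by $o(1)$ in conditional probability, uniformly as $k_N-k\to\infty$. It therefore changes $\E F(u,v)$ by $o(1)$.

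Put $\rho(p)=p(a+1-(p-1)\alpha^2)$, so that $\rho(m)=(m\alpha^2-\tau)/2=0$. By Lemma \ref{lem:id}, \eqref{scale} and dominated convergence, the $k$-th term of \eqref{tel} tends, as $\min(k,k_N-k)\to\infty$, to
\[
2A\,\E F(u_0,v_0),\qquad u_0=\int_0^{1/2}y^aM({\rm d}y),\quad v_0=\int_{1/2}^1y^aM({\rm d}y).
\]
The domination comes from \eqref{Fb}. The same bound, with $m$ replaced by $p<m$, justifies
\[
\E F(u_0,v_0)=\lim_{p\uparrow m}\E\big[(u_0+v_0)^p-u_0^p\big]=\lim_{p\uparrow m}(1-2^{-\rho(p)})\,\mathcal S(p;a,0).
\]
From \eqref{shift} we get $\Gamma_\alpha(\alpha)=\alpha\Gamma_\alpha(1/\alpha)$, and $z\Gamma_\alpha(z)\to\sqrt{\alpha/2\pi}\,\Gamma_\alpha(1/\alpha)$ as $z\to0$. The singular factor of $\mathcal S(p;a,0)$ is $\Gamma_\alpha(\rho(p)/p\alpha)$. Since $a+1=(m-1)\alpha^2$, two further pairs of factors cancel, and the limit equals $D^\sigma\log2/(4A)$. Hence \eqref{tel} is asymptotic to $\frac12k_ND^\sigma\log2\sim D^\sigma\log N$.

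\subsection{Criticality in the bulk}

Assume $\sigma=1$ and $1<x=1/\alpha\le\varphi$, so that $m=x^2$. Bisect $[0,\pi]$ repeatedly until the length lies in $[\pi/N,2\pi/N)$. Lemma \ref{lem:cross} applies to each internal node $I$ and its halves $I',I''$. Put $D_N(I)=\E\Delta_m(\mu_N(I'),\mu_N(I''))$. Then
\begin{equation}\label{tree}
N^{-1}\MoM=\sum_{I\text{ internal}}D_N(I)+\sum_{I\text{ leaf}}\E\mu_N(I)^m ,
\end{equation}
and every term is $\lesssim\E\Lambda(I)^m\lesssim|I|d_I^{x-x^2}$. Let $\theta_I$ be the midpoint of $I$. We claim that
\begin{equation}\label{node}
D_N(I)\sim2^{m-1}K_0\log2\cdot\frac{|I|}\pi(2\sin\theta_I)^{x-x^2}\qquad\text{as }\min(N|I|,\,d_I/|I|)\to\infty .
\end{equation}

For $m=2$ we have $\Delta_2(u,v)=2uv$ and $K_0=g(\alpha)^2/\pi$. The claim then follows from \eqref{FH} and $\int_{I'}\int_{I''}|\theta-\theta'|^{-1}=|I|\log2$. For dominated convergence, factor at time $j_I$ and use Lemma \ref{lem:T}(a).

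For $m\ne2$ we have $\lceil m\rceil/m>1$. By Lemma \ref{lem:cross}, $\Delta_m(\mu_N(I'),\mu_N(I''))/\Lambda(I)^m$ is then uniformly integrable given $\mathcal F_{j_I}$. By Lemma \ref{lem:conv} we may replace $\mu_N$ by $\mu$, with error $o(\E\Lambda(I)^m)$.

In the variable $y$, the halves of $I$ are adjacent intervals of length $(1+o(1))h/2$, where $h=\frac12|I|\sin\theta_I$. On them $y(1-y)\sim\frac14\sin^2\theta_I$. The monotonicity of $\Delta_m$, Lemma \ref{lem:id} and \eqref{scale} give
\[
\E\Delta_m(\mu(I'),\mu(I''))\sim A\big(\tfrac12\sin\theta_I\big)^{2am}hD_0=(g(\alpha)/\pi)^m|I|(2\sin\theta_I)^{x-x^2}D_0,
\]
where $D_0=\E\Delta_m(M[0,\frac12],M[\frac12,1])$. To compute $D_0$, note that by \eqref{scale}, \eqref{RZ} and \eqref{shift},
\begin{align*}
\lim_{p\uparrow m}\E\Delta_p\big(M[0,\tfrac12],M[\tfrac12,1]\big)&=\lim_{p\uparrow m}\big(1-2^{-(p-1)(1-p\alpha^2)}\big)\mathcal S(p;0,0)\\
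&=\frac{(m-1)(2\pi)^{m-1}\log2}{\Gamma(1-\alpha^2)^m}.
\end{align*}
Fatou's lemma shows that $D_0<\infty$. Since $\Delta_p\lesssim1+\Delta_m$, dominated convergence then shows that $D_0$ equals this limit. This proves \eqref{node}.

Fix $R$. The leaves, together with the nodes for which $\min(N|I|,d_I/|I|)\le R$, contribute $O_R(1)$ to \eqref{tree} if $x<\varphi$, and $O_R(\log N)$ if $x=\varphi$. Over generation $k$, the sum of $\pi^{-1}|I|(2\sin\theta_I)^{x-x^2}$ tends to $J$ if $x<\varphi$. If $x=\varphi$, then $x-x^2=-1$ and this sum is $\pi^{-1}k\log2+O(1)$. Summing over $k\le\log_2N$ gives the third and fourth lines of Theorem \ref{thm:O}.

\section{Proof of the intermediate and supercritical phases}\label{sec:super}

\subsection{A peak in the bulk}

Assume $\sigma=1$ and $\max(1,1/\alpha)<x\le\varphi$. We first treat one microscopic window.

\begin{lemma}\label{lem:loc}
For each $L>0$ the limit $\mathcal H(L)$ exists and is finite. As $N\sin\theta\to\infty$,
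\[
\E\big(NZ([\theta,\theta+L/N])\big)^m=\big(\mathcal H(L)+o(1)\big)\frac{g(x)}{c_x}N^{x^2}(2\sin\theta)^{x-x^2}.
\]
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Put $j=\lfloor\varepsilon N\rfloor$, $w=Q_j(\theta)$ and $z=e^{i(\theta+t/N)}$ for $0\le t\le L$. We have
\[
Q_{k+1}=Q_k-\gamma_kz^{k+1}\overline{Q_k},\qquad P_N=Q_{N-1}-\eta z^N\overline{Q_{N-1}} .
\]
Let $\hat P(t)$ be obtained from these equations by starting at time $j$ from $w$, instead of from $Q_j(\theta+t/N)$.

The derivative of a trigonometric polynomial of degree $j$ is its convolution with a kernel of size $O_R(j^2(1+j|\theta|)^{-R})$ on $[-\pi,\pi]$, for every $R$. (Use a smooth cutoff on the Fourier side.) By Minkowski's inequality and Lemma \ref{lem:T}(b),
\[
\E\sup_t|Q_j(\theta+t/N)-w|^{2x}\lesssim_L\varepsilon^{2x}j^{x^2}(\sin\theta)^{x-x^2}
\]
once $j\sin\theta\ge1$. This error is propagated by the independent matrix $T_{j,N-1}$, so
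\begin{equation}\label{err}
\E\sup_t|P_N(\theta+t/N)-\hat P(t)|^{2x}\lesssim_L\varepsilon^{2x}N^{x^2}(\sin\theta)^{x-x^2}.
\end{equation}

Write the modified solution as $w\psi_k(t)$. Then $\psi_j=1$ and
\[
\psi_{k+1}=\psi_k+\hat\gamma_ke^{i(k+1)t/N}\overline{\psi_k},\qquad \hat\gamma_k=-\gamma_ke^{i(k+1)\theta}\bar w/w .
\]
Given $\mathcal F_j$, the $\hat\gamma_k$ are independent and centred, with $\E_j|\hat\gamma_k|^2=1/(k+2)$. Summation by parts shows that the partial sums of $\E_j\hat\gamma_k^2$ are $O(1/(j\sin\theta))=o(1)$. By \eqref{gam} and the functional central limit theorem, $\sum_{j\le k<uN}\hat\gamma_k$ converges in law to $\int_\varepsilon^uv^{-1/2}\dd W_v$. Solutions of linear equations driven by martingales with bounded variance converge along with the driving martingales \cite[Theorem 5.4]{KuP}. So the finite-dimensional distributions of $\psi_{N-1}$ converge to those of $\Psi_1$, whatever the values of $\bar w/w$.

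By Lemma \ref{lem:T}(a), every moment of $T^*_{j,N-1}$ is $O_\varepsilon(1)$ at every angle. With the derivative bound above, this gives tightness in $C[0,L]$ and uniform integrability of all powers of $\sup_t|\psi_{N-1}|$. Now
\[
|\hat P|=|w|\,\big|\psi_{N-1}-\omega_Ne^{it}\overline{\psi_{N-1}}\big|,\qquad \omega_N=\eta e^{i(N-j-1)\theta}b_j(\theta).
\]
Therefore, uniformly,
\[
\E_j\Big(\int_0^L|\hat P|^{2\alpha}\Big)^m=|w|^{2x}\big(f_\varepsilon(\omega_N)+o(1)\big),\qquad f_\varepsilon(\omega):=\E\Big(\int_0^L|\Psi_1-\omega e^{it}\overline{\Psi_1}|^{2\alpha}\Big)^m .
\]
The rotations of $f_\varepsilon$ form a compact family of continuous functions. By Lemma \ref{lem:av} and \eqref{FH}, the unconditional expectation is
\[
\Big(\varepsilon^{x^2}\int f_\varepsilon+o(1)\Big)\frac{g(x)}{c_x}N^{x^2}(2\sin\theta)^{x-x^2}.
\]

A suitable power $r>0$ of the functional $f\mapsto\E(\int_0^L|f|^{2\alpha})^m$ is subadditive. By \eqref{err}, the upper and lower limits of the $r$-th power of the normalised moment in the lemma both lie within $O_L(\varepsilon^{2xr})$ of $(\varepsilon^{x^2}\int f_\varepsilon)^r$. Letting $\varepsilon\to0$ proves both assertions.
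\end{proof}

To add up the windows, we pass to parameters close to the critical line, keeping $x$ fixed. Whenever $x>\max(1,1/\alpha)$ we have $x^2>\max(1,m)$. Taking $m'$ close enough to $x^2$, we can arrange that
\begin{equation}\label{prime}
\max(1,m)<m'<x^2,\qquad \alpha'=x/m',\qquad(\lceil m'\rceil-1)\alpha'^2<1<m'\alpha'^2 .
\end{equation}
Let $Z'_j$ denote $Z_j$ with $\alpha'$ in place of $\alpha$. Since $\ell^p$ norms decrease in $p$, for any union of cells $I$,
\begin{equation}\label{lp}
(NZ_j(I))^m\lesssim(NZ'_j(I))^{m'} .
\end{equation}

The defects can be compared as well:
\begin{equation}\label{def}
z_i,y_i\ge0\ \text{ and }\ z_i^m\le y_i^{m'}\ \text{ for all }i\quad\Longrightarrow\quad|\Delta_m(z)|\lesssim\Delta_{m'}(y),
\end{equation}
with a constant independent of the number of variables. To see this, normalise $\sum_iy_i=1$ and let $y_1=1-r$ be the largest term. Then $\Delta_{m'}(y)\ge1-y_1^{m'-1}\gtrsim r$. On the other hand,
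\[
z_1\le1,\qquad \sum_{i>1}z_i\le r^{m'/m},\qquad \sum_{i>1}z_i^m\le r^{m'} .
\]
Hence $|\Delta_m(z)|\lesssim r^{m'/m}+r^{m'}\le2r$.

Fix $L\in\mathbb N$. Divide $[0,\pi]$ into blocks $I_i$ of $L$ cells, the last block having between $L$ and $2L$ cells. Build a binary tree with these leaves, splitting the number of blocks as evenly as possible at each step. Since $m'<\varphi^2<3$ and $\alpha'>1/\varphi$, Lemma \ref{lem:cross} applies with $(m',\alpha')$ at every internal node. With $\beta'=(m'-1)(m'\alpha'^2-1)>0$, this lemma and \eqref{fac} give
\[
\E\Delta_{m'}\big(NZ_1'(I'),NZ_1'(I'')\big)\lesssim N^{x^2+1}|I|\,d_I^{x-x^2}(N|I|)^{-\beta'} .
\]
Put $J_N=\pi^{-1}\int_0^\pi(2\sin\theta+1/N)^{x-x^2}\dd\theta$. Summing over the nodes, and using \eqref{lp} and \eqref{def}, we obtain
\begin{equation}\label{dec}
\E\big|\Delta_m\big((NZ(I_i))_i\big)\big|\lesssim\E\Delta_{m'}\big((NZ'_1(I_i))_i\big)\lesssim L^{-\beta'}N^{x^2+1}J_N ,
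\end{equation}
uniformly in $L$.

Each block within distance $O(1/N)$ of an endpoint has $\E(NZ(I_i))^m=O(N^{2x^2-x})=o(N^{x^2+1}J_N)$. Lemma \ref{lem:loc} applies to the other blocks. Hence, for fixed $L$,
\[
\frac{\MoM}{N^{x^2+1-m}J_N}=\pi^{1-m}\frac{g(x)}{c_x}\frac{\mathcal H(\pi L)}{\pi L}+O(L^{-\beta'})+o(1).
\]
The left side does not depend on $L$, and $\mathcal H$ is increasing. So $\lim\mathcal H(L)/L$ exists and is finite, and the left side tends to $2^{m-1}K$. Also $J_N\to J$ if $x<\varphi$, and $J_N\sim\pi^{-1}\log N$ if $x=\varphi$.

It remains to show that $K>0$. Let $v_i$ be the maximum of $|P_N|$ on the $i$-th cell. By H\"older's inequality,
\[
\E\sum_iv_i^{2x}\le\big(\E\max_iv_i^{2x}\big)^{1-1/m'}\Big(\E\Big(\sum_iv_i^{2\alpha'}\Big)^{m'}\Big)^{1/m'} .
\]
The left side is $\gtrsim N^{x^2+1}J_N$ by \eqref{FH}. The last expectation is $\lesssim N^{x^2+1}J_N$, by \eqref{dec} with $L=1$ and Lemma \ref{lem:T}(b). Thus $\E\max|P_N|^{2x}\gtrsim N^{x^2+1}J_N$. Nikolskii's inequality \cite[Chapter 4]{DL} states that, for $p>0$ and trigonometric polynomials $f$ of degree at most $k$,
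\begin{equation}\label{Nik}
\max|f|^p\le C_p\,k\int_0^{2\pi}|f|^p .
\end{equation}
It gives $Z([0,\pi])\gtrsim N^{-1}\max|P_N|^{2\alpha}$, so $K>0$.

\subsection{A peak at a symmetry point}

Assume that the parameters are supercritical. By \eqref{edge},
\begin{equation}\label{mid}
\E Z([L/N,\pi-L/N])^m\lesssim L^{-\delta}N^\tau .
\end{equation}
Let $u$ and $\tilde u$ be the values of $Z$ on the two remaining intervals. For fixed $L$, Lemma \ref{lem:T} gives $\E(u^m+\tilde u^m)=O(N^\tau)$ and $\E(u\tilde u)^{m/2}=o(N^\tau)$. For every $\varepsilon>0$,
\[
|\Delta_m(u,\tilde u)|\le\varepsilon(u^m+\tilde u^m)+C_\varepsilon(u\tilde u)^{m/2}.
\]
So the two ends contribute additively. We treat $\theta=0$; the other end follows on replacing $U$ by $-U$.

Apart from forced eigenvalues at $\pm1$, the eigenvalues of $U$ are $e^{\pm i\theta_l}$ with $1\le l\le n$ and $n=N/2+O(1)$. By Weyl's formula, the points $y_l=\cos\theta_l$ form the Jacobi unitary ensemble with weight $(1-y)^\nu(1+y)^{\nu'}$. Here $\nu,\nu'\in\{\pm\frac12\}$, and the eigenvalues $1$ and $-1$ have multiplicities $\nu+\sigma/2$ and $\nu'+\sigma/2$. Put $\lambda_l=2n^2(1-y_l)$ and $t_n=2n\sin(t/2n)$. Locally uniformly in $t$,
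\begin{equation}\label{prod}
|p(t/n)|=(1+o(1))\,(t/n)^{\nu+\sigma/2}\,2^{\nu'+\sigma/2}\prod_l(2-2y_l)\prod_l\big|1-t_n^2/\lambda_l\big| .
\end{equation}
Selberg's integral and the asymptotics of the Barnes function give
\begin{align}
\E\prod_l(2-2y_l)^{2x}&=4^{2nx}\prod_{l=1}^{n}\frac{\Gamma(\nu+2x+l)\,\Gamma(\nu+\nu'+n+l)}{\Gamma(\nu+l)\,\Gamma(\nu+\nu'+2x+n+l)}\notag\\
&\sim\frac{G(1+\nu)}{G(1+\nu+2x)}(2\pi)^x\,2^{-2x(\nu+\nu')-2x^2}n^{2x\nu+2x^2}.\label{Sel}
\end{align}

Weighting by this product replaces $\nu$ by $\nu+2x$. Under the new measure, $(\lambda_l)$ converges to the Bessel process of index $\nu+2x$ \cite{KV}. The classical bounds for Jacobi Christoffel functions \cite{Nevai} show that its one-point density satisfies
\[
\rho_n(\lambda)\lesssim\min(\lambda^{\nu+2x},\lambda^{-1/2}),\qquad 0<\lambda\le2n^2 .
\]
So no points escape to $0$, and $\E\sum_{\lambda_l>R}\lambda_l^{-1}\lesssim R^{-1/2}+1/n$. Hence the last product in \eqref{prod} converges in law, locally uniformly, to $|\zeta_{\nu+2x}(t)|$.

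By Hadamard's inequality, the correlation functions are bounded by products of $\rho_n$. For $2x<r<\nu+2x+1$ this gives
\[
\E\sup_{t\le L}\prod_l|1-t_n^2/\lambda_l|^r\le\E\prod_l\max(1,L^2/\lambda_l)^r\le\exp\int_0^{L^2}(L^2/\lambda)^r\rho_n(\lambda)\dd\lambda=O_L(1).
\]
We may therefore pass to the limit in the $m$-th moment. By \eqref{prod} and \eqref{Sel}, $N^{-\tau}\E(\pi^{-1}Z([0,L/n]))^m$ converges to the expression defining $\mathcal E_\nu^\sigma$, with the integral restricted to $[0,L]$. Now let $L\to\infty$ and use \eqref{mid}. This also shows that $\mathcal E_\nu^\sigma$ is finite, and it is positive because $\zeta_{\nu+2x}(0)=1$. Reading off $\nu$ and $\nu'$ for each ensemble gives the supercritical lines of Theorems \ref{thm:Sp} and \ref{thm:O}.

\section{Proof of Lemma \ref{lem:av} and Lemma \ref{lem:T}}\label{sec:av}

Run the recursion \eqref{rec} from time $j$, with \emph{arbitrary} unimodular initial values of $b_j(\theta_i)$. Write $b_{t,i}=e^{i\psi_{t,i}}$ for the phase at $\theta_i$. For $\ell\in\mathbb Z^r$ put
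\[
Y_t=\prod_i\prod_{j\le u<t}|1-\gamma_ub_{u,i}|^{2s},\qquad \chi_t=\prod_ib_{t,i}^{\ell_i},\qquad \omega_\chi=e^{i\sum_i\ell_i\theta_i}.
\]
In one step, $Y_t\chi_t$ is multiplied by
\[
\omega_\chi\prod_i(1-\gamma_tb_{t,i})^{s-\ell_i}(1-\gamma_t\bar b_{t,i})^{s+\ell_i}.
\]
This function of $\gamma_t$ is bounded on $(-1,1)$ and smooth near $0$, uniformly in the phases. Taylor's formula and \eqref{gam} give
\begin{equation}\label{step}
\E_t[Y_{t+1}\chi_{t+1}]=\omega_\chi Y_t\chi_t\Big(1+\frac{rs^2-|\ell|^2+R_t}t+O(t^{-3/2})\Big).
\end{equation}
Here $R_t=\sum_\xi c_\xi\xi_t$ is a linear combination, with constant coefficients, of the monomials
\[
b_{t,i}^{\pm1},\qquad(-1)^tb_{t,i}^{\pm1},\qquad b_{t,i}^{\pm2},\qquad b_{t,i}^{\pm1}b_{t,l}^{\pm1}\quad(i<l).
\]
For $\ell=0$,
\begin{multline}\label{Rt}
R_t=\sum_i\big[(s^2-s)\cos2\psi_{t,i}+2\kappa s(1-(-1)^t)\cos\psi_{t,i}\big]\\
+2s^2\sum_{i<l}\big[\cos(\psi_{t,i}-\psi_{t,l})+\cos(\psi_{t,i}+\psi_{t,l})\big].
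\end{multline}

Each monomial has a frequency $\omega_\xi$, equal respectively to $e^{\pm i\theta_i}$, $-e^{\pm i\theta_i}$, $e^{\pm2i\theta_i}$ or $e^{i(\pm\theta_i\pm\theta_l)}$. Call $\xi$ \emph{active} at time $t$ if $t|1-\omega_\xi|\ge C_0$, and put
\[
h_t=\sum_{\xi\text{ active}}\frac{c_\xi\xi_t}{t(1-\omega_\xi)},\qquad e_t=t^{-3/2}+\sum_{\xi\text{ active}}\frac1{t^2|1-\omega_\xi|}.
\]
Choose $C_0$ so large that $|h_t|\le\frac12$. Note that $\sum_te_t=O(1)$, and that $h_t$ is real when $\ell=0$.

Applying \eqref{step} to $\chi\xi$ gives $\E_t[Y_{t+1}\chi_{t+1}\xi_{t+1}]=\omega_\chi\omega_\xi Y_t\chi_t\xi_t(1+O(1/t))$. Also $1+\omega_\xi/(1-\omega_\xi)=1/(1-\omega_\xi)$. So, if the active set is the same at times $t$ and $t+1$,
\begin{equation}\label{corr}
\E_t[Y_{t+1}\chi_{t+1}(1+h_{t+1})]=\omega_\chi Y_t\chi_t(1+h_t)\Big(1+\frac{rs^2-|\ell|^2+R_t^0}t+O(e_t)\Big),
\end{equation}
where $R_t^0$ is the inactive part of $R_t$. The active set changes $O(1)$ times.

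\begin{proof}[Proof of Lemma \ref{lem:T}(a)]
Take $\ell=0$ in \eqref{corr} and bound each inactive term by $|c_\xi|$. Each change of the active set costs a bounded factor. The sum of $1/t$ over the times in $[j,k)$ at which $\xi$ is inactive equals $\log\langle|1-\omega_\xi|\rangle+O(1)$. In view of \eqref{Rt}, this proves the first stated bound for $\E Y_k$.

For the refinement, consider the times with $4t\sin\frac{\theta_1+\theta_2}2<C_0$. At these times the terms of \eqref{Rt} involving only the indices $1$ and $2$ are all inactive. With $u=\cos(\psi_{t,1}-\psi_{t,2})$ and $v=\cos(\psi_{t,1}+\psi_{t,2})$, their sum is
\[
2s^2(u+v)-2(s-s^2)uv .
\]
For $\frac12\le s\le1$, checking the corners of $[-1,1]^2$ shows that this is at most $4s^2-2(s-s^2)$. That is smaller than the previous bound by $4(s-s^2)$.

The two initial phases $\pm1$ correspond to orthogonal initial vectors. So $\|T_{j,k}(\theta_i)\|$ is at most a constant times the sum of the two corresponding values of $\prod_u|1-\gamma_ub_{u,i}|$. The bounds therefore hold for $\E\prod_i\|T_{j,k}(\theta_i)\|^{2s}$.

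To insert the suprema, apply \eqref{Nik} to each entry of $T_{j,k}$ multiplied by a high power of a normalised, translated Dirichlet kernel of degree $k$. This gives, for every $R$,
\[
T^*_{j,k}(\theta)^{2s}\lesssim_Rk\int_{-\pi}^\pi\|T_{j,k}(\theta+u)\|^{2s}(1+k|u|)^{-R}\dd u .
\]
The norm $\|T_{j,k}\|$ is even and $2\pi$-periodic. Moving an angle by $u$ changes our bounds by at most a fixed power of $1+k|u|$. Taking $R$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:av}]
If $jd\asymp1$, the claim follows from the bound on $\E Y_k$ just proved. If $jd$ is large, all monomials are active from time $j$ on, and $|h_t|+\sum_{u\ge j}e_u=O((jd)^{-1/2})$. Iterating \eqref{corr} with $\ell=0$ gives the first assertion.

For $\ell\ne0$, put $u_t=|\E_j[Y_t\chi_t(1+h_t)]|$. For large $j$, \eqref{corr} gives
\[
u_{t+1}\le\Big(1+\frac{rs^2-1}t\Big)u_t+O(e_t)(t/j)^{rs^2}.
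\]
Hence $|\E_j[Y_k\chi_k]|\lesssim_\ell(k/j)^{rs^2}\big(j/k+(jd)^{-1/2}\big)$. The second assertion follows by approximating $f$ uniformly by trigonometric polynomials.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}(b) and (c)]
Work in the basis $(1,1)$, $(1,-1)$. For $\theta=O(1/k)$ we have $\mathbf A_t={\rm diag}(1-\gamma_t,1+\gamma_t)+O(1/k)$. For $\theta=\pi+O(1/k)$ the same holds after composing with a signed exchange of the two coordinates. By \eqref{gam},
\[
\|1\pm\gamma_t\|_{2s}\le1+\frac{s-\frac12+\kappa(1-(-1)^t)}t+O(t^{-3/2}).
\]
Take the supremum of each entry of $T_{j,t}$ over the window, and consider the largest of the resulting $L^{2s}$ norms. By independence and Minkowski's inequality, one step multiplies it by at most the displayed quantity plus $O(1/k)$. This gives the bound $(k/j)^{2s^2-\sigma s}$, which is (b) when $\sin\theta=O(1/k)$.

In general, factor $T_{j,k}=T_{j',k}T_{j,j'}$ with $j'=\min(k,\max(j,\lfloor1/\sin\theta\rfloor))$. Apply (a) to the first factor and the case just proved to the second. Since $j'/j\asymp\langle\sin\theta\rangle$, this proves (b).

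For (c), apply the same argument in $L^r$, $r=\max(1,s)$, to the tensor product of the matrices near $0$ and near $\pi$, taking two steps at a time. Up to $O(1/k)$, the two-step matrix has one non-zero entry in each row. Because of the exchange of coordinates, its modulus is
\[
(1\pm\gamma_t)^2(1-\gamma_{t+1}^2)\qquad\text{or}\qquad(1-\gamma_t^2)(1\pm\gamma_{t+1})^2 .
\]
These have $L^r$ norm at most $1+2(r-\sigma)/t+O(t^{-3/2})$. Hence $\|T^*_{1,k}(0)T^*_{1,k}(\pi)\|_r\lesssim k^{r-\sigma}$. Since $s\le r<2s$, (c) follows.
\end{proof}

\section{Proof of Lemma \ref{lem:cross} and Lemma \ref{lem:B}}\label{sec:mom}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
We have $\Delta_m(u,v)^{q/m}\lesssim u^{q-1}v+uv^{q-1}$. By symmetry it suffices to show that
\[
\E\big[Z_{j_I}(I')^{q-1}Z_{j_I}(I'')\big]\lesssim|I|^q(N|I|)^{q\alpha^2}.
\]
Expand, apply Lemma \ref{lem:T}(a) with $s=\alpha$, and rescale $I$ to unit length. We must show that the resulting integral is bounded.

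Suppose $I$ is regular. The integrand is then $\lesssim\prod_{i<l}|u_i-u_l|^{-2\alpha^2}$. Put the common endpoint of $I'$ and $I''$ at the origin, so that $u_1,\ldots,u_{q-1}$ lie on one side and $u_q$ on the other. Then $|u_i-u_q|^2\ge|u_iu_q|$, and the integral is at most a constant times
\[
\int_0^1u^{-(q-1)\alpha^2}\dd u\int_{[0,1]^{q-1}}\prod_iu_i^{-\alpha^2}\prod_{i<l}|u_i-u_l|^{-2\alpha^2}\dd u_1\cdots{\rm d}u_{q-1}.
\]
The second factor is a Selberg integral. Both factors are finite when $(q-1)\alpha^2<1$.

In the other case we have $\frac12\le\alpha<1$. There are extra singularities at those endpoints of $I$ that equal $0$ or $\pi$, and only variables from one subinterval can approach such a point. One variable at distance $u$ from it contributes $u^{-(\alpha-\alpha^2)}$, which is integrable. Two variables can approach it only if $q=3$, and then $2\alpha^2<1$. By the refinement in Lemma \ref{lem:T}(a), they contribute
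\[
(u_1u_2)^{-(\alpha-\alpha^2)}|u_1-u_2|^{-2\alpha^2}(u_1+u_2)^{4\alpha-6\alpha^2}.
\]
This is integrable in the angular direction, and homogeneous of degree $2\alpha-6\alpha^2>-2$. So it is integrable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Put $n=N|I|$ and $j=j_I$. For bounded $n$ the claim follows from Lemma \ref{lem:T}(a). For large $n$ we may enlarge $I$ to a union of cells, at the cost of changing $c$ and the implied constant.

If $m\le1$ and $\alpha<1$, use $\E Z_j(I)\lesssim|I|n^{\alpha^2}$ and Jensen's inequality.

Next let $m>1$ and $(\lceil m\rceil-1)\alpha^2<1$, and put $\beta=(m-1)(m\alpha^2-1)$. Bisect $I$ repeatedly until the length lies in $[\pi/N,2\pi/N)$. Then $Z_j(I)^m$ is the sum of the $m$-th powers at the leaves and of the defects at the internal nodes. By \eqref{fac} and Lemma \ref{lem:cross}, the expected contribution of generation $k$ is
\[
\lesssim2^k\,(2^{-k}|I|)^m\,(2^{-k}n)^{m\alpha^2}\,2^{kx^2}=|I|^mn^{m\alpha^2}2^{k\beta}.
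\]
By Lemma \ref{lem:T}(a), the same bound holds for the leaves. Summing over $k\le\log_2n$ proves the lemma for these parameters, since $m\alpha^2+\beta=x^2+1-m$. They include all $m>1$ with $m\alpha^2\le1$.

If $x>\max(1,1/\alpha)$, choose $(m',\alpha')$ as in \eqref{prime}. The previous case and \eqref{lp} give $\E(NZ_j(I))^m\lesssim n^{x^2+1}$.

Finally let $\alpha\ge1$ and $x\le1$. By the monotonicity of $\ell^p$ norms, Jensen's inequality and Lemma \ref{lem:T}(a),
\[
\E(NZ_j(I))^m\lesssim\Big(\sum_{\text{cells in }I}\E\max_{\text{cell}}\|T_{j,N-1}\|^2\Big)^x\lesssim n^{2x}.\qedhere
\]
\end{proof}

\section{Implications}

\subsection{Multiplicative Chaos}

Section \ref{sec:sub} shows that, for every $0<\alpha<1$, the measures $\pi^{-1}N^{-\alpha^2}|p(\theta)|^{2\alpha}\dd\theta$ converge in law to the chaos measure $M_\infty$. The convergence holds on the closed interval $[0,\pi]$, and all positive moments of the total mass in the subcritical phase converge. For positive powers of $|p|$, this extends the convergence that Forkel and Keating \cite{FK} proved within the $L^2$ phase to the whole $L^1$ phase.

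\subsection{The Line $m\alpha^2=1$}

In the arXiv version of \cite{KW}, growth of order $N\log N$ is conjectured on this line, for $O(N)$ when $m>1$ and for $Sp(N)$ when $m>\varphi^2$. Theorem \ref{thm:CFK} already rules this out for integers $m\ge3$. Our theorems show that, for $m>1$, this order is correct exactly in the orthogonal case with $m<\varphi^2$. The coefficient there is the unitary constant $K_0$ multiplied by
\[
\frac{2^{m-1}}{\pi}\int_0^\pi(2\sin\theta)^{\sqrt m-m}\dd\theta ,
\]
which replaces the conjectured factor $\frac1\pi\int_0^\pi(2\sin\theta)^{m+\sqrt m-2}\dd\theta$.

\begin{thebibliography}{99}\small
\bibitem{ABK} T. Assiotis, E. C. Bailey, J. P. Keating, On the moments of the moments of the characteristic polynomials of Haar distributed symplectic and orthogonal matrices, arXiv:1910.12576.
\bibitem{AN} T. Assiotis, J. Najnudel, Moments of C$\beta$E field partition function, ${\sf Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
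\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel, A. Nikeghbali, Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem{CFK} T. Claeys, J. Forkel, J. P. Keating, Moments of moments of the characteristic polynomials of random orthogonal and symplectic matrices, arXiv:2209.06010.
\bibitem{CGMY} T. Claeys, G. Glesner, A. Minakov, M. Yang, Asymptotics for averages over classical orthogonal ensembles, \emph{Int. Math. Res. Not.} (2022).
\bibitem{DIK} P. Deift, A. Its, I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, \emph{Ann. of Math.} 174 (2011).
\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{Fahs} B. Fahs, Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities, \emph{Comm. Math. Phys.} 383 (2021).
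\bibitem{FK} J. Forkel, J. P. Keating, The classical compact groups and Gaussian multiplicative chaos, arXiv:2008.07825.
\bibitem{FyK} Y. V. Fyodorov, J. P. Keating, Freezing transitions and extreme values: random matrix theory, $\zeta(1/2+it)$ and disordered landscapes, \emph{Phil. Trans. R. Soc. A} 372 (2014).
\bibitem{Goldie} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{KP} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976).
\bibitem{KW} J. P. Keating, M. D. Wong, On the critical-subcritical moments of moments of random characteristic polynomials: a GMC perspective, arXiv:2012.15851.
\bibitem{KK} R. Killip, R. Kozhan, Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices, arXiv:1501.05160.
\bibitem{KN} R. Killip, I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} (2004).
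\bibitem{KS} R. Killip, M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, \emph{Duke Math. J.} 146 (2009).
\bibitem{KV} A. B. J. Kuijlaars, M. Vanlessen, Universality for eigenvalue correlations from the modified Jacobi unitary ensemble, \emph{Int. Math. Res. Not.} (2002).
\bibitem{KuP} T. G. Kurtz, P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991).
\bibitem{LV} Y. Li, B. Valk\'o, Operator level limit of the circular Jacobi $\beta$-ensemble, \emph{Random Matrices Theory Appl.} 11 (2022).
\bibitem{Nevai} P. Nevai, \emph{Orthogonal Polynomials}, Mem. Amer. Math. Soc. 213 (1979).
\bibitem{RZ} G. Remy, T. Zhu, The distribution of Gaussian multiplicative chaos on the unit interval, \emph{Ann. Probab.} 48 (2020).
\bibitem{RV} R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, \emph{Probab. Surv.} 11 (2014).
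\end{thebibliography}

\end{document}
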